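\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{convention}[thm]{Convention}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{A mod $p$ Allday--Halperin inequality and free actions on products of spheres.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose an elementary abelian $p$-group acts freely on a simply connected finite complex whose mod $p$ loop space homology has polynomial growth of degree $k$. We show that the elements which are equivariantly homotopic to the identity form a subgroup of rank at most $k$. The same holds for any product of $k$ spheres, so that the rank conjecture is true for actions by such elements, at every prime and in all dimensions. The proof applies Smith theory to a Koszul cube of bimodules over the chains on a loop space.
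\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

Greenlees and Shipley \cite{GS} use Koszul duality to show that, for a connected compact Lie group $G$, free rational $G$-spectra are modelled by torsion modules over $H^*(BG)$. A basic question about free actions is how large the group can be compared with the space it acts on. The module structure alone does not give the expected answers \cite{IW}, but for tori there is a sharp result which uses products. Allday and Halperin \cite{AH} show that if an $r$-torus acts almost freely on a simply connected finite complex $X$ with finite dimensional rational homotopy, then
$$r\leq \dim \pi_{odd}(X)\otimes \Q-\dim \pi_{even}(X)\otimes \Q .$$
In particular, $r$ is at most the degree of polynomial growth of $H_*(\Omega X;\Q)$. Their argument applies Krull's height theorem to a commutative model of the Borel construction, and such models are not available mod $p$.

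We prove a counterpart of the last statement for finite groups.

\begin{thm}\label{thm:main}
Let $p$ be any prime, and let $E=(\Z/p)^r$ act freely on a finite complex $X$. Suppose that either
\begin{enumerate}
\item[(a)] $X$ is simply connected and $\sum_{i\leq n}\dim H_i(\Omega X;\F)=O(n^k)$, or
\item[(b)] $X$ is homotopy equivalent to a product of $k$ spheres of positive dimensions.
\end{enumerate}
Then the elements $g\in E$ for which $g:X\lra X$ is $E$-homotopic to the identity form a subgroup of rank at most $k$. In particular, if every element has this property then $r\leq k$.
\end{thm}

The bound is attained by linear actions on products of odd spheres. The condition on $g$ holds whenever the action extends to a torus, but it asks for much less: one homotopy for each generator, with no requirement that the homotopies commute, or are flows, or pass through homeomorphisms.

Some condition is needed in case (a). The group $G_2$ contains a non-toral subgroup $(\Z/2)^3$ \cite{BS}, which acts freely by translation, whereas $H_*(\Omega G_2;\mathbb{F}_2)$ has growth of degree $2$ \cite{Bott}. The condition may therefore be viewed as a homotopical substitute for being toral.

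We give two consequences in terms of the orbit space. Recall that the {\em Gottlieb group} of a connected complex $Z$ is the central subgroup of $\pi_1(Z)$ consisting of the loops traced by the basepoint under homotopies from the identity of $Z$ to itself \cite{Gottlieb}.

\begin{cor}\label{cor:gottlieb}
If $Z$ is a finite complex with finite fundamental group, whose universal cover is homotopy equivalent to a product of $k$ spheres, then the Gottlieb group of $Z$ is generated by $k$ elements.
\end{cor}

The proof uses only a homological consequence of the homotopies, and for manifolds this has a simple meaning.

\begin{cor}\label{cor:degree}
Let $Z$ be a closed smooth $\F$-orientable manifold with $\pi_1(Z)=(\Z/p)^r$, whose universal cover satisfies {\rm (a)}. Write $L_gZ$ for the component of the free loop space corresponding to $g\in \pi_1(Z)$. The elements $g$ for which the fundamental class lies in the image of evaluation $H_*(L_gZ;\F)\lra H_*(Z;\F)$ form a subgroup of rank at most $k$.
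\end{cor}

The {\em rank conjecture} states that $r\leq k$ for every free action in case (b). For spheres of equal dimension and $p$ odd it is due to Carlsson \cite{Carlsson} and Adem--Browder \cite{AB}. Hanke \cite{Hanke} proves it for $p>3\dim X$ by carrying the rational argument into tame homotopy theory. Okutan and Yal\c{c}\i n \cite{OY} prove it when the dimensions are large compared with their differences, and VandeBogert \cite{V} has recently proved it for $p=2$.

We do not settle the conjecture for arbitrary actions at odd primes. Theorem \ref{thm:main} places no restriction on the prime or the dimensions, and restricts the action instead. For a general action it says that the image of $E$ in the group of $E$-homotopy classes of self-equivalences of $X$ has rank at least $r-k$.

\begin{convention}
Homology has coefficients in $\F$, and $\cD$ denotes the derived $\infty$-category of $\F$. For $V$ in $\cD$ we write $h(V)=\sum_i\dim H_i(V)$. Throughout, $E=(\Z/p)^r$ is written multiplicatively, and $X$ is a connected finite free $E$-CW complex. Replacing $X$ by an $E$-homotopy equivalent complex, we suppose it is simplicial. We write $Z=X/E$, fix $x\in X$, and let $S=H_*(\Omega X)$ be the Pontryagin ring. Finally, $C_p$ is a further group of order $p$, used to permute factors.
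\end{convention}

\section{Overview.}

\subsection{Strategy.}
The cyclic permutation of $X^p/E$ has fixed set consisting of $p^r$ copies of $Z$, namely the sets of points $[y,gy,\ldots,g^{p-1}y]$ for $g\in E$. Since $X^p/E$ fibres over $Z$ with fibre $X^{p-1}$, the Smith inequality gives
$$p^r\leq (\dim H_*(X))^{p-1}.$$
For $p=2$ this is a geometric form of VandeBogert's argument \cite{V}. For a product of $k$ spheres at an odd prime it gives $2^{k(p-1)}$ where we want $p^k$.

To remove the excess we follow \cite{GS} in passing to the Koszul dual picture, where the constant coefficient system plays the role of the residue field of $S$. When $S$ is finite over a polynomial ring on $k$ generators, we may replace the residue field by a Koszul object, the total cofibre of a $k$-dimensional cube.

The point is to take the cyclic $p$th power of the cube {\em before} forming the total cofibre. The Tate construction cannot tell the difference. The underlying object, however, becomes the Koszul object on the $p$th powers of the parameters, and this is at most $p^k$ times as large as the original.

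Smith inequalities for cyclic powers of bimodules appear in work of Kaledin \cite{Kaledin} and Lipshitz--Treumann \cite{LT}. Koszul objects on central operators are used by Benson, Greenlees and Shamir \cite{BGS} to study complete intersections among mod $p$ cochain algebras. The step taken here is to combine the two in the order just described.

\subsection{Outline.}
Section \ref{sec:bimod} introduces bimodules and their traces, together with the homological form of our hypothesis, which we call {\em inertness}. Section \ref{sec:koszul} constructs a Koszul object, and from it a positive integer $\lambda_g$ for each $g\in E$. In Section \ref{sec:smith} we prove
$$\sum_{g\in E}\lambda_g\leq p^k\lambda_1 .$$
If $g$ is inert then $\lambda_g=\lambda_1$, and the results follow in Section \ref{sec:rank}.

\subsection{Discussion.}
The displayed inequality does not require inertness, only that the parameters in $S$ are invariant under monodromy. What is missing for a general action of this kind is a lower bound for $\lambda_g/\lambda_1$.

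\section{Bimodules and cyclic traces.}\label{sec:bimod}

\subsection{Bimodules.}
A {\em local system} on a space $Y$ is a functor $M$ from the homotopy type of $Y$ to $\cD$. Its colimit and limit are written $C_*(Y;M)$ and $C^*(Y;M)$. Pullback $f^*$ along a map has a left adjoint $f_!$. These functors satisfy the projection formula, and base change for homotopy pullback squares.

Let $X_m=X^m/E$, with the diagonal action, so that $X_1=Z$. The maps which forget coordinates are fibre bundles. We write $\pr_{i,j}:X_m\lra X_2$ for the map $[x_1,\ldots,x_m]\mapsto [x_i,x_j]$.

A {\em bimodule} is a local system on $X_2$. Its {\em fibre homology} is the homology of its value at $[x,x]$. This is an $S$-$S$-bimodule through the action of $\Omega X\times \Omega X$.

For $g\in E$ there are maps
$$\Delta_g:Z\lra X_2,\quad [y]\mapsto [y,gy],\qquad\qquad \rho_g:X_2\lra X_2,\quad [y,z]\mapsto [y,gz],$$
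which are well defined since $E$ is abelian. We put $U_g=(\Delta_g)_!\F$, and abbreviate $\Delta=\Delta_1$ and $U=U_1$. The value of $U_g$ at $[y,z]$ is the chain complex of the space of paths in $X$ from $gy$ to $z$. In particular, $U$ has fibre homology $S$.

The {\em convolution} of two bimodules is
$$M\star N=(\pr_{1,3})_!(\pr_{1,2}^*M\otimes \pr_{2,3}^*N),$$
and iterated convolutions are bracketed from the left. The {\em cyclic trace} of a list of bimodules is
$$\Theta(M_1,\ldots,M_m)=C_*(X_m;\ \pr_{1,2}^*M_1\otimes \pr_{2,3}^*M_2\otimes\cdots\otimes \pr_{m,1}^*M_m),$$
where $\pr_{1,1}=\Delta$ if $m=1$. Its twisted form is
$$\Theta_g(M_1,\ldots,M_m)=\Theta(M_1,\ldots,M_{m-1},\rho_g^*M_m).$$
All these functors are exact in each variable.

\begin{lemma}\label{lem:formal}
There are natural equivalences as follows.
\begin{enumerate}
\item[(i)] $U\star M\simeq M$ and $M\star U_g\simeq (\rho_g)_!M\simeq \rho_{g^{-1}}^*M$.
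\item[(ii)] $\Theta_g(M_1,\ldots,M_m)\simeq C_*(Z;\Delta_g^*(M_1\star\cdots\star M_m))$.
\end{enumerate}
In particular, an entry $U$ may be deleted from a list of length at least two without changing the cyclic trace.
\end{lemma}

\begin{proof}
By base change, $\pr_{2,3}^*U_g\simeq j_!\F$, where $j[y,z]=[y,z,gz]$. We have $\pr_{1,2}j=\mathrm{id}$ and $\pr_{1,3}j=\rho_g$, so the projection formula gives $M\star U_g\simeq (\rho_g)_!M$. The map $\rho_g$ is a homeomorphism with inverse $\rho_{g^{-1}}$. The calculation of $U\star M$ is similar.

For (ii), push forward along the maps forgetting $x_2,x_3,\ldots,x_m$ in turn, using base change and the projection formula. The result is $C_*(Z;\Delta^*(M_1\star\cdots\star \rho_g^*M_m))$. Now use $M\star\rho_g^*N\simeq\rho_g^*(M\star N)$, which is again base change, and $\rho_g\Delta=\Delta_g$.
\end{proof}

The homotopy pullback of $\Delta$ along itself is the evaluation map $(LX)/E\lra Z$. Using Moore loops, this is a fibration whose fibres are monoids. Hence $\Delta^*U$ is a local system of associative algebras, with homology $S$.

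The resulting {\em monodromy} action of $\pi_1(Z)$ on $S$ is as follows. If a loop lifts to a path $\gamma$ from $x$ to $gx$, it acts by $\omega\mapsto \gamma\cdot (g\omega)\cdot\gamma^{-1}$.

\subsection{Inert elements.}

\begin{defn}
An element $g\in E$ is {\em inert} if $U_g\simeq U$.
\end{defn}

\begin{lemma}\label{lem:inert}
\begin{enumerate}
\item[(i)] If $g$ is $E$-homotopic to the identity then $g$ is inert.
\item[(ii)] The inert elements form a subgroup $E_0$, and they remain inert for the restricted action of $E_0$.
\item[(iii)] If $g$ is inert then $\Theta_g(M_1,\ldots,M_m)\simeq\Theta(M_1,\ldots,M_m)$.
\item[(iv)] If every element is inert then monodromy fixes the central elements of $S$ of even degree.
\end{enumerate}
\end{lemma}

\begin{proof}
An $E$-homotopy from the identity to $g$ gives a homotopy from $\Delta$ to $\Delta_g$, which proves (i).

By Lemma \ref{lem:formal} we have $U_g\star U_{g'}\simeq U_{gg'}$, so $E_0$ is a subgroup. For $g\in E_0$, the pullback of $\Delta_g$ along the covering $X^2/E_0\lra X^2/E$ is the corresponding map for $E_0$. Thus (ii) follows by base change.

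Part (iii) holds because $\rho_g^*M\simeq M\star U_{g^{-1}}\simeq M$.

For (iv), let $\phi$ be the monodromy defined by a path $\gamma$ from $x$ to $gx$. Composition with $\gamma$ identifies the fibre homology of $U_g$ with $S$, where the right action is the usual one and the left action is through $\phi$. A central element $\xi$ of even degree acts in the same way on the two sides of the fibre homology of $U$. The same therefore holds for $U_g$, and so $\phi(\xi)=\xi$.
\end{proof}

\section{Koszul objects.}\label{sec:koszul}

\subsection{Parameters in loop space homology.}

\begin{defn}
Let $k\geq 1$. A {\em system of $k$ parameters} for $X$ is a list $\xi_1,\ldots,\xi_k$ of homogeneous central elements of even degree in the augmentation ideal of $S$, such that $S$ is free of finite rank as a module over the polynomial ring $\F[\xi_1,\ldots,\xi_k]$. It is {\em invariant} if each $\xi_i$ is fixed by monodromy.
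\end{defn}

If the parameters are replaced by positive powers, the result is again a system of parameters. In any order they form a regular sequence in $S$ with finite dimensional quotient.

\begin{example}\label{eg:spheres}
A product of $k$ spheres has a system of $k$ parameters. By the K\"unneth theorem it suffices to treat a single sphere $S^n$. For $n\geq 2$ the loop space homology is the tensor algebra on one class $\eta$ of degree $n-1$, and we take $\xi=\eta^2$. For $n=1$ it is $\F[t,t^{-1}]$, which is free of rank two over $\F[\xi]$ with $\xi=t+t^{-1}-2$.
\end{example}

\begin{example}\label{eg:elliptic}
Suppose $X$ is simply connected and $\sum_{i\leq n}\dim S_i=O(n^k)$. The Hopf algebra $S$ has finite depth because $X$ is finite \cite{FHLT}. F\'elix, Halperin and Thomas \cite{FHT} prove that a connected cocommutative Hopf algebra over $\F$ with finite depth and polynomial growth is a finitely generated module over a central Hopf subalgebra which is polynomial on finitely many generators. It is free over this subalgebra by the Milnor--Moore theorem.

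Comparing growth rates, the number $l$ of generators is at most $k$. If $l\geq 1$, their squares form a system of $l$ parameters. If $l=0$ then $S$ is finite dimensional, and the top corner of the Serre spectral sequence of the path fibration shows that $X$ is $\F$-acyclic.
\end{example}

\subsection{Realizing the parameters.}
For the rest of this section and the next we fix an invariant system of $k$ parameters.

\begin{prop}\label{prop:realize}
After replacing each $\xi_i$ by a power, there are maps of bimodules
$$\chi_i:\Sigma^{|\xi_i|}U\lra U$$
which induce multiplication by $\xi_i$ in fibre homology.
\end{prop}

\begin{proof}
By adjunction, homotopy classes of maps $\Sigma^tU\lra U$ correspond to elements of $H_tC^*(Z;\Delta^*U)$. The induced map of fibre homology is $S$-linear, and takes $1$ to the restriction of this element to the basepoint.

Since $\Delta^*U$ is a local system of algebras, its Postnikov filtration gives a multiplicative spectral sequence
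$$E_2^{s,t}=H^s(Z;S_t)\Rightarrow H_{t-s}C^*(Z;\Delta^*U),$$
with coefficients twisted by monodromy. The edge map is restriction to the basepoint.

Each $\xi_i$ is an element of $E_2^{0,*}$, and it is central in $E_2$ and of even degree. If a power $\alpha$ of $\xi_i$ survives to $E_j$ then it is central there, so that $d_j(\alpha^p)=p\alpha^{p-1}d_j(\alpha)=0$. Since $d_j=0$ for $j>\dim Z$, some power of $\xi_i$ is a permanent cycle.
\end{proof}

Let $P_i$ be the cofibre of $\chi_i$. We do not know that these bimodules commute under convolution, so we keep track of their order. For a permutation $\sigma$ of $\{1,\ldots,k\}$ put
$$\lambda_g(\sigma)=h\big(\Theta_g(P_{\sigma(1)},\ldots,P_{\sigma(k)})\big).$$

\begin{lemma}\label{lem:finite}
For all $g$ and $\sigma$ we have $0<\lambda_g(\sigma)<\infty$.
\end{lemma}

\begin{proof}
The value of $M\star N$ at $[x,x]$ is the derived tensor product, over $C_*(\Omega X)$, of the values of $M$ and $N$. Hence, under $M\star U\simeq M$, the map $M\star\chi_i$ induces right multiplication by $\xi_i$ in fibre homology. The parameters form a regular sequence, so by induction the Koszul object
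$$K=P_{\sigma(1)}\star\cdots\star P_{\sigma(k)}$$
has fibre homology $S/(\xi_1,\ldots,\xi_k)$, and the natural map $U\lra K$ induces the quotient map.

By Lemma \ref{lem:formal} we have $\lambda_g(\sigma)=h(C_*(Z;\Delta_g^*K))$. This is finite, since $Z$ is a finite complex and the fibre homology is finite dimensional.

The parameters lie in the augmentation ideal, so the augmentation $H_0(U)\lra\F$ of ordinary local systems factors through $H_0(K)$. As $K$ has no homology in negative degrees,
$$H_0C_*(Z;\Delta_g^*K)=H_0(Z;\Delta_g^*H_0(K)),$$
and this maps onto $H_0(Z;\F)=\F$.
\end{proof}

\section{Smith theory for the Koszul cube.}\label{sec:smith}

\subsection{The Tate construction.}
For an object $W$ of $\cD$ with an action of $C_p$, we write $W^{tC_p}$ for its Tate construction. This is an exact functor which vanishes on induced objects, and $\F^{tC_p}$ has one dimensional homology in every degree.

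If $h(W)$ is finite then $W$ is an iterated extension of $h(W)$ suspensions of the trivial module. This gives the Smith inequality
\begin{equation}\label{eq:smith}
\dim H_0(W^{tC_p})\leq h(W).
\end{equation}

We also use the fact that the functor $T(V)=(V^{\otimes p})^{tC_p}$ is exact; compare \cite[Proposition III.1.1]{NS}. Indeed, a cofibre sequence $V'\lra V\lra V''$ gives an equivariant filtration of $V^{\otimes p}$ whose extreme layers are $(V')^{\otimes p}$ and $(V'')^{\otimes p}$, and whose other layers are induced. Every object of $\cD$ is a sum of suspensions of $\F$, so when $h(V)$ is finite we have
\begin{equation}\label{eq:T}
\dim H_0(T(V))=h(V).
\end{equation}

\subsection{Cyclic powers.}
For bimodules $M_1,\ldots,M_k$ let
$$\Phi(M_1,\ldots,M_k)=\Theta(M_1,\ldots,M_k,\ M_1,\ldots,M_k,\ \ldots,\ M_1,\ldots,M_k),$$
where the list is repeated $p$ times.

Let $C_p$ act on $X_{pk}$ by shifting the coordinates cyclically through $k$ places. The map
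$$e=(\pr_{1,2},\pr_{2,3},\ldots,\pr_{pk,1}):X_{pk}\lra (X_2^k)^p$$
is equivariant, and $\Phi(M_1,\ldots,M_k)$ is the chain complex of $X_{pk}$ with coefficients in the equivariant local system $e^*\big((M_1\boxtimes\cdots\boxtimes M_k)^{\boxtimes p}\big)$. Thus $\Phi$ is a functor to objects with an action of $C_p$. It is not exact in its variables, but it becomes so after the Tate construction.

\begin{prop}\label{prop:tate}
There is a natural equivalence
$$\Phi(M_1,\ldots,M_k)^{tC_p}\simeq\bigoplus_{g\in E}T\big(\Theta_g(M_1,\ldots,M_k)\big).$$
\end{prop}

\begin{proof}
After subdivision, $X_{pk}$ is a finite $C_p$-CW complex. Each free cell contributes an induced object to the chain complex, so we may replace $X_{pk}$ by its fixed set.

A point $[x_1,\ldots,x_{pk}]$ is fixed if and only if there is $g\in E$ with $x_{i+k}=gx_i$ for all $i$ modulo $pk$. The element $g$ is unique because $E$ acts freely, and every $g$ occurs because $g^p=1$. Hence the fixed set is a disjoint union of subspaces $Y_g$ for $g\in E$, each identified with $X_k$ by its first $k$ coordinates.

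On $Y_g$ the map $e$ is the composite of
$$[x_1,\ldots,x_k]\mapsto([x_1,x_2],\ldots,[x_{k-1},x_k],[x_k,gx_1])$$
with the diagonal $X_2^k\lra(X_2^k)^p$. The coefficient system on $Y_g$ is therefore $N_g^{\otimes p}$ with its permutation action, where $N_g$ is the local system on $X_k$ used to define $\Theta_g(M_1,\ldots,M_k)$.

Since $X_k$ is a finite complex, exact functors commute with colimits over it. Applying this first to the Tate construction and then to $T$ gives
$$C_*(X_k;N_g^{\otimes p})^{tC_p}\simeq C_*(X_k;T(N_g))\simeq T(C_*(X_k;N_g)),$$
as required.
\end{proof}

\subsection{The inequality.}
Renumber the parameters so that $\lambda_1(\sigma)$ is largest when $\sigma$ is the identity permutation, and write $\lambda_g=\lambda_g(\mathrm{id})$.

\begin{thm}\label{thm:sectors}
If $X$ has an invariant system of $k$ parameters then
$$\sum_{g\in E}\lambda_g\leq p^k\lambda_1 .$$
\end{thm}

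\begin{proof}
Write $[n]$ for the ordered set $\{0<1<\cdots<n\}$, and view each $\chi_i$ as a functor on $[1]$. Applying $\Phi$ gives a cube
$$Q=\Phi(\chi_1,\ldots,\chi_k)$$
of objects with $C_p$-action, indexed by $[1]^k$. Let $W$ be its total cofibre.

We first calculate the Tate construction of $W$. Since $\Theta_g$ is exact in each variable, the cube $\Theta_g(\chi_1,\ldots,\chi_k)$ has total cofibre $\Theta_g(P_1,\ldots,P_k)$. By Proposition \ref{prop:tate} and the exactness of $T$,
$$W^{tC_p}\simeq\bigoplus_{g\in E}T\big(\Theta_g(P_1,\ldots,P_k)\big).$$
Thus $\dim H_0(W^{tC_p})=\sum_g\lambda_g$ by \eqref{eq:T}. In view of \eqref{eq:smith}, it remains to show that $h(W)\leq p^k\lambda_1$, and for this we may forget the action.

Without the action, the $pk$ entries of the cyclic trace can be varied independently. The entries containing $\chi_i$ are those in positions $i,i+k,\ldots,i+(p-1)k$, and an edge of $Q$ in the $i$th direction applies $\chi_i$ in all $p$ of them at once. Applying it in one position at a time, we obtain a diagram
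$$Q':[p]^k\lra\cD .$$
Explicitly, at $(a_1,\ldots,a_k)$ the entry in position $i+jk$ is the target $U$ of $\chi_i$ if $j<a_i$, and its source $\Sigma^{|\xi_i|}U$ otherwise.

The restriction of $Q'$ to $\{0,p\}^k$ is $Q$. The cofibre of a composite is an extension of the cofibres of its factors. Using this in each direction, $W$ is an iterated extension of the total cofibres of the $p^k$ unit cubes of $Q'$.

In a unit cube, each $\chi_i$ is applied in exactly one position, and the other $(p-1)k$ entries are fixed suspensions of $U$. Its total cofibre is therefore the cyclic trace of a list containing each $P_i$ once, and otherwise only suspensions of $U$. By Lemma \ref{lem:formal} this is a suspension of $\Theta(P_{\sigma(1)},\ldots,P_{\sigma(k)})$ for some $\sigma$. Its homology has dimension $\lambda_1(\sigma)\leq\lambda_1$, and so $h(W)\leq p^k\lambda_1$.
\end{proof}

\section{The rank of the inert subgroup.}\label{sec:rank}

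\begin{thm}\label{thm:inert}
If $X$ has a system of $k$ parameters then the subgroup of inert elements of $E$ has rank at most $k$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:inert}(ii) we may restrict the action and suppose that every element is inert. The parameters are then invariant by Lemma \ref{lem:inert}(iv), and $\lambda_g=\lambda_1$ for all $g$ by Lemma \ref{lem:inert}(iii). Theorem \ref{thm:sectors} now reads $p^r\lambda_1\leq p^k\lambda_1$. By Lemma \ref{lem:finite} we may cancel $\lambda_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ is $\F$-acyclic then its Euler characteristic is $1$, so $r=0$. Otherwise $X$ has a system of at most $k$ parameters by Examples \ref{eg:spheres} and \ref{eg:elliptic}. The elements $E$-homotopic to the identity form a subgroup, and they are inert by Lemma \ref{lem:inert}(i). Theorem \ref{thm:inert} therefore applies.
\end{proof}

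\begin{proof}[Proof of Corollary \ref{cor:gottlieb}]
The Gottlieb group is finite and abelian, so it suffices to show that each elementary abelian subgroup $E$ has rank at most $k$. Let $X$ be the universal cover. A homotopy from the identity of $Z$ to itself which traces the loop $g$ lifts to a homotopy from the identity of $X$ to the deck transformation $g$. By uniqueness of lifts, this homotopy commutes with all deck transformations. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
Let $X$ be the universal cover and $d=\dim Z$. As above, we may suppose $X$ is not $\F$-acyclic. By Theorem \ref{thm:inert} and Example \ref{eg:elliptic}, it suffices to show that the elements in question are exactly the inert ones.

The homotopy pullback of $\Delta_g$ along $\Delta$ is the space of paths in $X$ joining a point to its translate by $g$, taken modulo $E$. This is $L_gZ$. By adjunction, Poincar\'e duality and base change, homotopy classes of maps $U\lra U_g$ are given by
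$$H_0C^*(Z;\Delta^*U_g)\cong H_dC_*(Z;\Delta^*U_g)\cong H_d(L_gZ).$$
Composition with the augmentation $U_g\lra\F$ corresponds to evaluation $H_d(L_gZ)\lra H_d(Z)=\F$.

Since $X$ is simply connected, the fibre homologies of $U$ and $U_g$ are free right $S$-modules on their degree zero parts, and these map isomorphically to $\F$ under the augmentation. A map $U\lra U_g$ is therefore an equivalence if and only if the corresponding class has non-zero image in $H_d(Z)$.
\end{proof}

\end{document}
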